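\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}

\theoremstyle{remark}
\newtheorem{Remark}{Remark}
\newtheorem{Def}{Definition}

\newcommand{\al}{\alpha}
\newcommand{\vp}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cw}{\mathcal{C}_w}
\newcommand{\cwo}{\mathcal{C}^0_w}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\wh}{\widehat}

\begin{document}

\title{On the threshold of regularity for cocycles \\ over irrational rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $Tx=x+\al$ be an ergodic rotation of the torus $\T^D$ and let $w$ be a
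non-increasing weight (subject to a mild condition if $D\ge2$). We consider
the centered cocycles $\vp:\T^D\to\R^d$ with $\wh\vp(k)=O(w(|k|))$. We show
that all of them are regular if and only if
$\|k\cdot\al\|\ge c\,w(M|k|)$ for some constants $c,M>0$ and all $k\neq0$.

Under this condition the group of essential values is cocompact in a subspace
given explicitly by the Fourier coefficients, and is equal to that subspace if
$\wh\vp(k)=o(w(|k|))$. When the condition fails, the boundary of every time
dependent random walk on $\R^d$ is the Mackey action of a cocycle of the
class. On the circle no other action occurs if $\wh\vp(k)=o(1/|k|)$.

In particular, every cocycle of bounded variation over a circle rotation of
bounded type is regular. In any dimension, all analytic cocycles are regular
exactly when the small divisors are at worst exponentially small. In that case
a real analytic cocycle is ergodic unless it is an $L^2$ coboundary.
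\end{abstract}

\tableofcontents

\section{Introduction}

Let $\T^D=\R^D/\Z^D$, $D\ge1$, be endowed with the Lebesgue measure $\mu$. We
fix $\al\in\R^D$ with $1,\al_1,\dots,\al_D$ independent over $\Q$ and put
$Tx=x+\al$. An integrable function $\vp:\T^D\to\R^d$ with integral $0$
generates a cocycle over $T$ and a cylinder map
$$T_\vp(x,g)=(Tx,\,g+\vp(x)).$$
If $\vp$ is regular, the ergodic components of $T_\vp$ are indexed by the
cosets of a closed subgroup $\E(\vp)$, the group of essential values.
Otherwise $\R^d$ acts on the space of components in an ergodic but non
transitive way. In both cases this action is called the Mackey action of $\vp$.
Our goal is to find which behaviours are compatible with a given rotation and a
given smoothness of $\vp$.

Conze and Pi\k{e}kniewska \cite{CoPi12}, motivated by the description of
joinings in \cite{LeMeNa03}, studied regularity for vector valued step and
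affine functions on the circle, as part of the problem of regularity of general
vectorial cocycles. They found non regular examples over every rotation of
unbounded type, and left the bounded type open already for step functions with
four jumps. Their sufficient conditions, like those of \cite{Or83},
\cite{Pa90}, \cite{LePaVo96}, \cite{CoLe17}, rest on information about the
discontinuities of $\vp$ or about its ergodic sums along the denominators of
$\al$. In the other direction, Lema\'nczyk \cite{Le95} and Voln\'y \cite{Vo95}
constructed smooth and analytic non regular cocycles over well approximable
rotations of the circle. To our knowledge, no theorem excluding non regular
cocycles from one of the usual function spaces was available, except where
small divisor estimates make every cocycle a coboundary.

We measure smoothness by a non-increasing weight $w$. Let $\cw$ (resp.\ $\cwo$)
be the class of cocycles with $\wh\vp(k)=O(w(|k|))$ (resp.\ $o(w(|k|))$). The
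threshold is the following condition, in which $k\al$ is the scalar product and
$\|\cdot\|$ the distance to the integers:
\begin{equation}\label{cond}
\exists\, M\ge1,\ c>0:\qquad \|k\al\|\ge c\,w(M|k|)\quad
\text{for all }k\in\Z^D\setminus\{0\}.
\end{equation}
To a cocycle $\vp$ we attach the subspace
\begin{equation}\label{defV}
V(\vp)=\Bigl\{s\in\R^d:\ \sum_{k\ne0}
\frac{|\langle s,\wh\vp(k)\rangle|^2}{\|k\al\|^2}<\infty\Bigr\}.
\end{equation}

Our first result (Theorem~\ref{main1}) is that {\em under (\ref{cond}) every
$\vp\in\cw$ is regular and $\E(\vp)$ is a cocompact subgroup of
$V(\vp)^\perp$, with $\E(\vp)=V(\vp)^\perp$ if $\vp\in\cwo$.} On the circle
$w$ is arbitrary. For $D\ge2$ we ask that $w$ be admissible
(Definition~\ref{defw}), which holds for the weights of the H\"older, Gevrey
and analytic classes.

The second (Theorem~\ref{main2}) is that {\em if (\ref{cond}) fails, the
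boundary of every time dependent random walk on $\R^d$ is the Mackey action of
a cocycle in $\cwo$.} For $d=1$ these boundaries are the approximately
transitive flows of Connes and Woods \cite{CoWo85}, \cite{CoWo89}. The third
(Theorem~\ref{main3}) is that {\em on the circle, for every $\al$, the Mackey
action of a cocycle with $\wh\vp(k)=o(1/|k|)$ is such a boundary.}

Section~\ref{appl} draws the consequences. All cocycles of bounded variation on
the circle are regular if and only if $\al$ is of bounded type. All analytic
cocycles on $\T^D$ are regular if and only if $\log(1/\|k\al\|)=O(|k|)$. For an
absolutely continuous real cocycle in the first situation, and for an analytic
one in the second, we obtain the criterion
$$T_\vp\text{ is ergodic}\iff
\sum_{k\ne0}\frac{|\wh\vp(k)|^2}{\|k\al\|^2}=\infty .$$
For the remaining rotations of the circle, the Mackey actions of these two
classes are exactly the approximately transitive flows. Condition (\ref{cond})
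also decides whether every measurable solution of $h\circ T-h=\vp$,
$\vp\in\cw$, is square integrable. Herman \cite{He04} proved this property for
lacunary series, and Anosov \cite{An73} showed that it can fail for analytic
functions.

The main tool is an inequality between the $L^4$ and $L^2$ norms of the ergodic
sums (Proposition~\ref{L4}). It plays the role that lacunarity has in
\cite{He04} and in the work of Fayad and Windsor on special flows
\cite{FaWi05}, but it requires only an upper bound on the Fourier coefficients.
We combine it with an intermediate value argument in the lattice $\Z^{1+D}$
(Lemma~\ref{ivt}) and with the essential value criterion of \cite{LePaVo96}.
The conclusion is analogous to the structure theory of Dolgopyat and Sarig
\cite{DoSa21} for inhomogeneous Markov chains. In Section~\ref{mackey} our
examples are sums of coboundaries, as in \cite{Le95} and \cite{Vo95}; what we
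add is the identification of the Mackey action under the optimal hypothesis.
The models for Theorems~\ref{main2} and~\ref{main3} are the results of
Katznelson \cite{Ka79} and of Hawkins and Woods \cite{HaWo84} on the orbit
equivalence classes of circle diffeomorphisms.

\section{Preliminaries}

\subsection{Rotations and weights}

We write $|k|=\max_i|k_i|$ for $k\in\Z^D$, and $|g|$ for the Euclidean norm of
$g\in\C^d$. For $x\in\R^D$ we set $\|x\|=\max_i\|x_i\|$, and
$e(t)=e^{2\pi it}$ for $t\in\R$. Cocycles with values in $\R^d$ are always
integrable with integral $0$, and sums over frequencies omit $k=0$.

The ergodic sums $\vp_N=\sum_{n=0}^{N-1}\vp\circ T^n$ are extended to $N\in\Z$
by the relation $\vp_{N+N'}=\vp_N+\vp_{N'}\circ T^N$. Since
$4\|t\|\le|e(t)-1|\le2\pi\|t\|$, we have
\begin{equation}\label{coef}
|\wh{\vp_N}(k)|\le|\wh\vp(k)|\,
\min\Bigl(|N|,\ \frac1{\|k\al\|},\ \frac{2D\,|k|\,\|N\al\|}{\|k\al\|}\Bigr).
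\end{equation}
A vector $s$ belongs to $V(\vp)$ if and only if
$\langle s,\vp\rangle=h\circ T-h$ with $h\in L^2$. We shall use Dirichlet's
theorem: for every integer $Q\ge1$ there is $1\le N\le Q^D$ with
$\|N\al\|\le1/Q$.

\begin{Def}\label{defw}
A {\em weight} is a non-increasing function $w:[1,\infty)\to(0,1]$. It is
{\em doubling} if $\inf_L w(2L)/w(L)>0$. It is {\em rapid} if $L^rw(L)\to0$ for
every $r$ and $w(L^2)\le w(L)^2$ for large $L$. It is {\em admissible} if
$D=1$, or if it is doubling or rapid. We put
$$K_w(\vp)=\limsup_{|k|\to\infty}\frac{|\wh\vp(k)|}{w(|k|)},$$
so that $\cw=\{K_w<\infty\}$ and $\cwo=\{K_w=0\}$.
\end{Def}

For instance $L^{-r}$ is doubling, while $\exp(-(\log L)^2)$ and
$\exp(-aL^\gamma)$, $a,\gamma>0$, are rapid. The letter $C$ denotes constants
depending at most on $\al$, $w$ and $d$.

\begin{Lemma}\label{count}
Assume (\ref{cond}). For $L\ge1$ and $\theta>0$,
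$$\#\{k\in\Z^D:\ |k|\le4L,\ \|k\al\|\le\theta\}\le
C\Bigl(1+\frac{\theta}{w(L)}\Bigr).$$
In particular $w(L)\le CL^{-D}$, and $\cw\subset L^2$.
\end{Lemma}
\begin{proof}
Cover $[-4L,4L]^D$ by $\lceil8M\rceil^D$ cubes of side $L/M$. Distinct integer
points $k,k'$ of the same cube satisfy $\|(k-k')\al\|\ge c\,w(L)$. Hence a cube
contains at most $1+2\theta/(c\,w(L))$ points with $\|k\al\|\le\theta$. The
bound on $w$ is the case $\theta=1/2$.
\end{proof}

When $D=1$, let $(q_n)$ be the denominators of $\al$. Recall that
$\|q_n\al\|\le1/q_{n+1}$ and that $\|k\al\|\ge1/(2q_n)$ for $0<|k|<q_n$. Thus
(\ref{cond}) means that $\sup_nq_{n+1}w(Mq_n)<\infty$ for some $M$. The next
lemma is a form of the $L^2$ Koksma inequality of \cite{ALMN95}.

\begin{Lemma}\label{circle}
Let $D=1$ and $|\wh\vp(k)|\le K/|k|$ for all $k\ne0$. For a denominator $q$ of
$\al$, put
\begin{equation}\label{defH}
H(x)=\sum_{0<|k|<q}\frac{\wh\vp(k)}{e(k\al)-1}\,e(kx).
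\end{equation}
Then $\|H'\|_2\le CKq$, and $\|\vp_n-(H\circ T^n-H)\|_2\le CK$ for
$1\le n\le q$.
\end{Lemma}
\begin{proof}
When $k$ runs over $q$ consecutive integers, the points $k\al$ are
$1/(2q)$-separated on the circle. So the sum of
$\min(2q,\|k\al\|^{-1})^2$ over these integers is at most $Cq^2$. This gives
$$\|H'\|_2^2\le CK^2\sum_{0<|k|<q}\|k\al\|^{-2}\le CK^2q^2.$$
The function $\vp_n-(H\circ T^n-H)$ is the part of $\vp_n$ with frequencies
$|k|\ge q$. By (\ref{coef}), the square of its norm is at most
$\sum_{j\ge1}K^2(jq)^{-2}\,Cq^2$.
\end{proof}

\subsection{Essential values}

Let $\vp$ be a measurable function with values in a locally compact second
countable Abelian group $G$. It is a {\em coboundary} if $\vp=h\circ T-h$ with
$h$ measurable. It is {\em regular} if, after addition of a coboundary, it
takes its values in a closed subgroup $G_0$ and defines an ergodic map of
$\T^D\times G_0$. The group $\E(\vp)$ of (finite) {\em essential values} is the
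group of those $g\in G$ for which the translation by $g$ fixes every
$T_\vp$-invariant function on $\T^D\times G$. It is closed, it does not change
when a coboundary is added, and $T_\vp$ is ergodic if and only if $\E(\vp)=G$.
We need the following facts (see \cite{Sc77} and \cite[Section~2.2]{CoPi12}).

\begin{Lemma}\label{ess}
1) If $\Lambda$ is a continuous homomorphism, then
$\Lambda\E(\vp)\subset\E(\Lambda\vp)$.

2) If $\Gamma$ is a closed subgroup of $\E(\vp)$, the cocycle $\vp+\Gamma$ with
values in $G/\Gamma$ satisfies $\E(\vp+\Gamma)=\E(\vp)/\Gamma$. It is regular
if and only if $\vp$ is regular.

3) Cocycles with values in a compact group are regular.
\end{Lemma}

\begin{Prop}[\cite{LePaVo96}]\label{lpv}
Let $N_n\to\infty$ with $\|N_n\al\|\to0$. If the laws of $\vp_{N_n}$ converge
weakly to a probability measure $\nu$ on $G$, then
${\rm supp}\,\nu\subset\E(\vp)$.
\end{Prop}

\subsection{Mackey actions and boundaries of random walks}\label{prelimB}

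Now let $G=\R^d$. For a non singular $G$-space $Y$, we regard $L^1(Y)$ as the
space of finite absolutely continuous signed measures, so that $G$ acts on it
by isometries.

The {\em Mackey action} of $\vp$ is the action induced by the translations of
the second coordinate on the space $Y$ of ergodic components of $T_\vp$. Put
$\cl=L^1(\T^D\times G)$ and let $[f]\in L^1(Y)$ be the image of $f\in\cl$. As
$L^\infty(Y)$ is the space of bounded invariant functions, the map
$f\mapsto[f]$ identifies $L^1(Y)$ isometrically with the quotient of $\cl$ by
the closure of $\{f\circ T_\vp-f:f\in\cl\}$. If $\vp$ is regular, then
$Y=G/\E(\vp)$. If $Y$ is the group $G$ itself, there is an invariant function
of the form $g-h(x)$, and $\vp$ is a coboundary.

Let $(\nu_j)_{j\ge1}$ be probability measures on $G$. Consider independent
random variables $Z_0,Z_1,\dots$, where $Z_0$ has a positive density and $Z_j$
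has law $\nu_j$ for $j\ge1$. Put $\xi_j=Z_0+\dots+Z_j$. The translations of
$Z_0$ induce a non singular action of $G$ on the tail $\sigma$-algebra of
$(\xi_j)$. The resulting $G$-space $B$ is the {\em boundary} of $(\nu_j)$.
Starting the walk at time $j$ with density $u$ defines an equivariant map
$\iota_j:L^1(G)\to L^1(B)$ which preserves integrals. By martingale convergence
(see \cite{CoWo89}), the union of the ranges of the $\iota_j$ is dense, and
\begin{equation}\label{iota}
\iota_ju=\iota_{j+1}(\nu_{j+1}*u),\qquad
\|\iota_ju\|_1=\lim_{m\to\infty}\|\nu_{j+1}*\dots*\nu_m*u\|_1 .
\end{equation}
For $d=1$, the boundaries are exactly the approximately transitive flows
\cite{CoWo89}. They include all ergodic flows with discrete spectrum
\cite{CoWo85}.

\begin{Remark}\label{nontrans}
Here is an elementary non transitive boundary. Take $d=1$ and
$\nu_j=\frac12(\delta_0+\delta_{j!})$, and suppose that $B=\R/\Gamma$. For
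$s\in\Q$ the sequence $e(s\xi_j)$ is eventually constant, and its limit is an
eigenfunction on $B$ with eigenvalue $s$. Hence $\Gamma=\{0\}$, and there is an
equivariant real tail variable $\xi$. Then $\xi-\xi_j$ depends only on
$(Z_i)_{i>j}$. So $\xi-Z_0$ is the sum of $Z_1+\dots+Z_j$, which is uniform on
$2^j$ integers, and of an independent variable. Its law therefore gives mass at
most $2^{-j}$ to each interval of length $1/2$, for every $j$, which is absurd.
\end{Remark}

\section{Cocycles below the threshold}\label{below}

Throughout this section we assume (\ref{cond}).

\subsection{A fourth moment inequality}

We begin with an elementary case of the Littlewood--Paley inequality.

\begin{Lemma}\label{LP}
Let $\lambda:\Z^D\setminus\{0\}\to\Z$ be even. Suppose that, whenever four non
zero vectors $k_1,\dots,k_4$ have sum $0$, two of the four numbers
$\lambda(k_1),\dots,\lambda(k_4)$ differ by at most $2$. Let $F=(F^i)$ be a
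finite family of real centered trigonometric polynomials with non negative
Fourier coefficients. Denote by $F_n$ the part of $F$ with frequencies in
$\{\lambda=n\}$, and put $S^2=\sum_n|F_n|^2$. Then
$\int|F|^4\le900\int S^4$.
\end{Lemma}
\begin{proof}
All the terms of
$$\int|F|^4=\sum_{i,i'}\ \sum_{k_1+k_2+k_3+k_4=0}
\wh{F^i}(k_1)\wh{F^i}(k_2)\wh{F^{i'}}(k_3)\wh{F^{i'}}(k_4)$$
are non negative. In each of them, one of the six pairs of positions carries
values of $\lambda$ differing by at most $2$. Therefore
\begin{align*}
\int|F|^4&\le\sum_{|n-n'|\le2}\int\Bigl(2\langle F_n,F_{n'}\rangle|F|^2
+4\langle F_n,F\rangle\langle F_{n'},F\rangle\Bigr)\\
&\le6\sum_{|n-n'|\le2}\int|F_n||F_{n'}||F|^2\le30\int S^2|F|^2,
\end{align*}
and the Cauchy--Schwarz inequality concludes the proof.
\end{proof}

\begin{Prop}\label{L4}
Let $f\in L^2(\T^D,\R^d)$ be centered, with
$|\wh f(k)|\le K\,w(|k|)/\|k\al\|$ for all $k\ne0$. Then
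$$\|f\|_4^4\le C\bigl(\|f\|_2^4+K^2\|f\|_2^2\bigr).$$
\end{Prop}
\begin{proof}
We may take $d=1$ and, by Fatou's lemma, assume that $f$ is a trigonometric
polynomial. Replacing $\wh f$ by $|\wh f|$ preserves $\|f\|_2$ and does not
decrease $\|f\|_4$. So we assume $\wh f\ge0$.

{\it Step 1. Blocks.} For $k\ne0$ define integers $j=j(k)$, $t=t(k)$, $l=l(k)$
by
$$2^j\le|k|<2^{j+1},\qquad 2^{-t-1}<w(2^j)\le2^{-t},\qquad
2^{-l-1}<\|k\al\|\le2^{-l}.$$
Let $f_t$ (resp.\ $f_{t,l}$) be the part of $f$ corresponding to a given value
of $t$ (resp.\ of the pair $(t,l)$), and let $b_{t,l}=\|f_{t,l}\|_2^2$.

If four vectors have sum $0$, the largest of the $|k_i|$ is at most three times
the next one, and the same is true of the $\|k_i\al\|$. So $j$ and $l$ satisfy
the hypothesis of Lemma~\ref{LP}. Since $t$ is a non-decreasing function of
$j$, the function which numbers the values of $t$ consecutively satisfies it
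too. We apply the lemma first to $f$ with this last function, and then to the
family $(f_t)_t$ with $\lambda=l$. This gives
\begin{equation}\label{sq}
\|f\|_4^4\le C\sum_{t,l,t',l'}\int f_{t,l}^2\,f_{t',l'}^2 .
\end{equation}

{\it Step 2. Counting.} As $w$ tends to $0$, each value $t$ comes from finitely
many $j$. Let $J(t)$ be the largest one, and put
$$P_{t,l}=\{m\in\Z^D:\ |m|\le2^{J(t)+2},\ \|m\al\|\le2^{1-l}\}.$$
This set contains the spectra of $f_{t,l}$ and of $f_{t,l}^2$.
Lemma~\ref{count} with $L=2^{J(t)}$ gives $\#P_{t,l}\le C(1+2^{t-l})$. The
coefficients of $f_{t,l}$ are at most $K2^{l-t+1}$, whence
\begin{equation}\label{btl}
b_{t,l}\le CK^22^{l-t}\qquad\text{if }l\le t.
\end{equation}
Moreover $P_{t,l}\cap P_{t',l'}=P_{\min(t,t'),\max(l,l')}$, and the Fourier
coefficients of $f_{t,l}^2$ are at most $b_{t,l}$. By Parseval's formula,
\begin{equation}\label{cross}
\int f_{t,l}^2\,f_{t',l'}^2\le
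C\bigl(1+2^{\min(t,t')-\max(l,l')}\bigr)\,b_{t,l}\,b_{t',l'} .
\end{equation}

{\it Step 3. Summation.} The terms of (\ref{sq}) with
$\min(t,t')\le\max(l,l')$ contribute at most
$C(\sum b_{t,l})^2=C\|f\|_2^4$. In the other terms we have $l<t$ and $l'<t'$,
and by symmetry we may suppose $t'-l'\ge t-l$. Put $u=t'-t$ and $v=l-l'$, so
that $u+v\ge0$. By (\ref{cross}) and by (\ref{btl}) for $b_{t',l'}$, such a
term is at most
$$CK^2\,b_{t,l}\,2^{\min(t,t')-t'}\,2^{l'-\max(l,l')}
=CK^2\,b_{t,l}\,2^{-u^+-v^+}.$$
Since $\sum_{u+v\ge0}2^{-u^+-v^+}<\infty$, these terms contribute at most
$CK^2\|f\|_2^2$.
\end{proof}

\subsection{Ergodic sums of prescribed size}

On $\T^2$ the Denjoy--Koksma inequality can fail even for analytic functions
(Yoccoz \cite[Appendix~1]{Yo95}). Condition (\ref{cond}) restores a weak form
of it. This is the only point where admissibility is used.

\begin{Lemma}\label{DK}
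Let $w$ be admissible and $|\wh\vp(k)|\le K\,w(|k|)$ for all $k\ne0$. Then
$$\liminf_{N\to+\infty}\|\vp_N\|_2\le CK.$$
\end{Lemma}
\begin{proof}
a) {\it $D=1$.} Here $w(L)\le C/L$ by Lemma~\ref{count}. For each denominator
$q$, Lemma~\ref{circle} gives
$\|\vp_q\|_2\le CK+\|q\al\|\,\|H'\|_2\le CK$.

\smallskip
b) {\it $w$ is doubling.} Let $\Delta_j=\{k:2^j\le|k|<2^{j+1}\}$ and
$w_j=w(2^j)$. Now (\ref{cond}) gives $\|k\al\|\ge c'w_j$ on $\Delta_j$, with
$c'>0$. So, by Lemma~\ref{count}, for every $\theta>0$ at most $C\theta/w_j$
elements of $\Delta_j$ satisfy $\|k\al\|\le\theta$. It follows that
$$\sum_{k\in\Delta_j}\min(R,\|k\al\|^{-1})^2\le\frac{CR}{w_j}\quad(R>0),
\qquad\sum_{k\in\Delta_j}\|k\al\|^{-2}\le\frac{C}{w_j^2}.$$
Given $n$, choose $1\le N\le2^{nD}$ with $\|N\al\|\le2^{-n}$. By (\ref{coef}),
the contribution of $\Delta_j$ to $\|\vp_N\|_2^2$ is at most $CK^24^{j-n}$ for
$j\le n$, and at most $CK^2Nw_j\le CK^22^{(n-j)D}$ for $j>n$. Hence
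$\|\vp_N\|_2\le CK$, and $N\to\infty$ with $n$.

\smallskip
c) {\it $w$ is rapid.} Call $k$ {\em resonant} if $\|k\al\|\le w(|k|)^{1/2}$.
We claim that, for every $A>1$, there are arbitrarily large $L$ such that no
$k$ with $L<|k|\le L^A$ is resonant.

Suppose not. For $L$ large, put $L_0=L$, $L_{i+1}=L_i^{8A}$, and choose
resonant vectors $k_0,\dots,k_{D+1}$ with $L_i<|k_i|\le L_i^A$. Let $p_i$ be
the integer nearest to $k_i\al$. The $D+2$ vectors $(k_i,p_i)\in\Z^{D+1}$
satisfy a non trivial relation with integer coefficients $n_i$. By Cramer's
rule we can take $|n_i|\le L^r$, with $r$ depending only on $A$ and $D$. Then
$\sum_in_i(k_i\al-p_i)=0$. If $i$ is the first index with $n_i\ne0$, we get
$$c\,w(L_i^{2A})\le\|k_i\al\|\le(D+1)L^r\,w(L_{i+1})^{1/2}
\le(D+1)L^r\,w(L_i^{2A})^2 .$$
Hence $c\le(D+1)L^rw(L)$, which is false for large $L$. The claim is proved.

Let $A$ be a power of $2$ with $A\ge8D+4$, let $L$ be large and as in the
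claim, and put $\eta=w(L^2)$. Then $\|k\al\|\ge c\eta$ for $0<|k|\le L$, and
$w(L^A)^{1/2}\le\eta^{2D+1}$. Choose $1\le N\le(2\eta^{-2})^D$ with
$\|N\al\|\le\eta^2$. We use one bound of (\ref{coef}) in each of the ranges
$|k|\le L$, $L<|k|\le L^A$ and $|k|>L^A$:
$$\|\vp_N\|_2\le CK\eta\sum_k|k|\,w(|k|)+K\sum_{|k|>L}w(|k|)^{1/2}
+KN\eta^{2D+1}\sum_kw(|k|)^{1/2}.$$
The series converge, and the right hand side tends to $0$ as $L\to\infty$.
\end{proof}

The next lemma shows that $\|\vp_N\|_2$ cannot pass from small to large values
along the return times to a neighbourhood of $0$ without taking intermediate
ones.

\begin{Lemma}\label{ivt}
Let $\vp\in L^2$, with $V(\vp)\ne\R^d$ and
$\liminf_{N\to+\infty}\|\vp_N\|_2<b$. For all $R,\ep>0$ there is $N\ge1$ such
that
$$\|N\al\|\le\ep,\qquad R\le\|\vp_N\|_2\le R+2(D+1)b .$$
\end{Lemma}
\begin{proof}
The function $N\mapsto\|\vp_N\|_2$ is even and subadditive on $\Z$. It is
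unbounded, since the Ces\`aro means of $|\wh{\vp_N}(k)|^2$ tend to
$2|\wh\vp(k)|^2/|e(k\al)-1|^2$, and these limits have an infinite sum.

Put $\ep'=\ep/(D+1)$. Among the integers $N\geq1$ with $\|\vp_N\|_2<b$,
infinitely many have their points $N\al$ within $\ep'$ of each other. Taking
differences, we find infinitely many $(N,p)\in\Z^{1+D}$ such that
\begin{equation}\label{good}
N\ge1,\qquad\max_i|N\al_i-p_i|\le\ep',\qquad\|\vp_N\|_2<2b .
\end{equation}
The vectors $(N,p)/N$ accumulate at $(1,\al)$. So the vectors (\ref{good}) span
a rational subspace containing $(1,\al)$, which can only be $\R^{1+D}$.

Choose a basis $v_0,\dots,v_D$ among them, with first coordinates
$N_0,\dots,N_D$, and write $(1,\al)=\sum_ic_iv_i$. For real $s\ge0$ put
$N(s)=\sum_i\lfloor sc_i\rfloor N_i$. We have
$$\sum_i\lfloor sc_i\rfloor\,v_i=s\,(1,\al)-\sum_i\{sc_i\}\,v_i .$$
The first coordinate shows that $|N(s)-s|\le\sum_iN_i$, so
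$\|\vp_{N(s)}\|_2$ is unbounded by subadditivity. Applying the linear map
$(N,p)\mapsto N\al-p$, which vanishes at $(1,\al)$, we get
$\|N(s)\al\|\le\ep$.

As $s$ increases, $N(s)$ runs through a sequence of integers which starts at
$0$. Its increments have the form $\sum_i\epsilon_iN_i$ with
$\epsilon_i\in\{0,\pm1\}$, so each of them changes $\|\vp_{N(s)}\|_2$ by at
most $2(D+1)b$. We take for $N$ the absolute value of the first term such that
$\|\vp_{N(s)}\|_2\ge R$.
\end{proof}

\subsection{Regularity and the group of essential values}

\begin{Prop}\label{key}
Let $w$ be admissible. There is $C_1=C_1(\al,w,d)$ with the following property.
If $K_w(\vp)<K<\infty$ and $V(\vp)\ne\R^d$, there is a sequence $N_n\to\infty$
with $\|N_n\al\|\to0$ such that the laws of $\vp_{N_n}$ converge to a
probability measure whose support meets $\{g:K/2\le|g|\le C_1K\}$.
\end{Prop}
\begin{proof}
The ergodic sums of a centered trigonometric polynomial tend uniformly to $0$
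as $\|N\al\|\to0$. Subtracting such a polynomial, we may assume that
$|\wh\vp(k)|\le K\,w(|k|)$ for all $k$. Lemmas~\ref{DK} and~\ref{ivt} give
$N_n\ge1$ with $\|N_n\al\|\to0$ such that $f=\vp_{N_n}$ satisfies
$K\le\|f\|_2\le CK$. By (\ref{coef}), Proposition~\ref{L4} applies to $f$, so
$\|f\|_4^4\le C_0K^4$ with $C_0=C_0(\al,w,d)$. Let $C_1=\sqrt{2C_0}$. Splitting
the integral of $|f|^2$ at the levels $K/2$ and $C_1K$, we obtain
$$K^2\le\frac{K^2}4+C_1^2K^2\,\mu\bigl(K/2\le|f|\le C_1K\bigr)+\frac{K^2}2 .$$
Thus the compact set $\{K/2\le|g|\le C_1K\}$ has mass at least $1/(4C_1^2)$ for
the law of each $\vp_{N_n}$. These laws are tight, and we pass to a convergent
subsequence.
\end{proof}

\begin{Th}\label{main1}
Let $w$ be an admissible weight satisfying (\ref{cond}), and let
$\vp:\T^D\to\R^d$ belong to $\cw$. Then $\vp$ is regular,
$\E(\vp)\subset V(\vp)^\perp$, and every point of $V(\vp)^\perp$ is at distance
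at most $CK_w(\vp)$ from $\E(\vp)$. In particular:

1) $\vp$ is a measurable coboundary if and only if
$\sum_k|\wh\vp(k)|^2/\|k\al\|^2<\infty$, and the transfer function is then in
$L^4$;

2) if $\vp\in\cwo$, then $\E(\vp)=V(\vp)^\perp$.
\end{Th}
\begin{proof}
Write $V=V(\vp)$. For $s\in V$ the cocycle $\langle s,\vp\rangle$ is a
coboundary, so $s$ is orthogonal to $\E(\vp)$ by Lemma~\ref{ess}. Hence
$\E(\vp)\subset V^\perp$.

Fix $K>K_w(\vp)$. We construct linearly independent essential values
$g_1,g_2,\dots$ Let $\Gamma_i$ be the group and $W_i$ the subspace generated by
$g_1,\dots,g_i$, with $\Gamma_0=W_0=\{0\}$. Suppose that $W_i\ne V^\perp$, and
let $\pi$ be the orthogonal projection onto $W_i^\perp$. Then
$W_i^\perp\not\subset V$, so $V(\pi\vp)\ne\R^d$. Proposition~\ref{key}, applied
to $\pi\vp$, provides a sequence $(N_n)$ and a point $g$ in the support of the
limit law, with $0<|g|\le C_1K$.

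The cocycle $\vp+\Gamma_i$ takes its values in
$\R^d/\Gamma_i=(W_i/\Gamma_i)\times W_i^\perp$, and the first factor is
compact. Along a subsequence of $(N_n)$, the laws of its ergodic sums therefore
converge to a probability measure whose support contains a point above $g$. By
Proposition~\ref{lpv} and Lemma~\ref{ess}, there is $g_{i+1}\in\E(\vp)$ with
$\pi g_{i+1}=g$. So $g_{i+1}$ is at distance at most $C_1K$ from $W_i$, and is
not in $W_i$.

The process ends with $W_m=V^\perp$ for some $m\le d$. By induction on $i$,
every point of $W_i$ is within $iC_1K$ of $\Gamma_i$. Letting $K$ decrease to
$K_w(\vp)$, we get the bound on the distance, and 2).

The $V$-component of $\vp$ is a coboundary. Hence $\vp+\Gamma_m$ is
cohomologous to a cocycle with values in the compact group $W_m/\Gamma_m$. By
Lemma~\ref{ess}, it is regular, and so is $\vp$. Finally, if $\vp$ is a
measurable coboundary, then $\E(\vp)=\{0\}$ and thus $V=\R^d$. The transfer
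function is then in $L^2$, and in $L^4$ by Proposition~\ref{L4}. The converse
in 1) is clear.
\end{proof}

\section{Mackey actions of smooth cocycles}\label{mackey}

In this section $G=\R^d$, and (\ref{cond}) is no longer assumed.

\subsection{Approximate transfer functions}

Let $\delta(N)$ be the $L^1$ transport distance between
$\frac1N\sum_{n<N}\delta_{n\al}$ and $\mu$. It tends to $0$ by
equidistribution. If $D=1$ and $q$ is a denominator of $\al$, then
$\delta(q)\le2/q$, because the points $n\al$, $0\le n<q$, lie within $1/q$ of
distinct multiples of $1/q$.

\begin{Def}
A sequence $(H_j)_{j\ge0}$ of trigonometric polynomials with values in $G$ is
{\em adapted} to $\vp$ if, for some integers $N_j\to\infty$,
\begin{equation}\label{adapt}
\delta(N_j)\,\|\nabla H_j\|_1\to0,\qquad
\max_{1\le n\le N_j}\|\vp_n-(H_j\circ T^n-H_j)\|_1\to0 .
\end{equation}
\end{Def}

Given an adapted sequence, define $\Pi_j:\cl\to L^1(G)$ and
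$I_j:L^1(G)\to\cl$ by
$$\Pi_jf(g)=\int f(x,g+H_j(x))\,d\mu(x),\qquad I_ju(x,g)=u(g-H_j(x)).$$
These maps are contractions which preserve integrals and commute with the
translations of $G$. If $\lambda_{j,m}$ denotes the law of $H_j-H_m$, then
\begin{equation}\label{conv}
\Pi_mI_ju=\lambda_{j,m}*u .
\end{equation}

\begin{Lemma}\label{norm}
For every $f\in\cl$ we have $\|[f-I_j\Pi_jf]\|_1\to0$ and
$\|\Pi_jf\|_1\to\|[f]\|_1$.
\end{Lemma}
\begin{proof}
First let $f$ be smooth with compact support. We denote by $C_f$ constants
depending only on $f$. Put $\psi=\vp-(H_j\circ T-H_j)$ and
$\tilde f(x,g)=f(x,g+H_j(x))$. The measure preserving change of variables
$(x,g)\mapsto(x,g+H_j(x))$ turns $f\circ T_\vp^n$ into
$\tilde f(x+n\al,g+\psi_n(x))$, and $I_j\Pi_jf$ into
$\int\tilde f(x+t,g)\,d\mu(t)$.

Deleting $\psi_n(x)$ from the first expression changes it by at most
$C_f\|\psi_n\|_1$ in $\cl$. The map $t\mapsto\tilde f(\cdot+t,\cdot)$ from
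$\T^D$ to $\cl$ is Lipschitz with constant $C_f(1+\|\nabla H_j\|_1)$. Hence
$$\Bigl\|\frac1{N_j}\sum_{n<N_j}f\circ T_\vp^n-I_j\Pi_jf\Bigr\|_1\le
C_f\max_{n<N_j}\|\psi_n\|_1+C_f\,\delta(N_j)(1+\|\nabla H_j\|_1)\to0 .$$
As $[f\circ T_\vp^n]=[f]$, the first assertion follows for $f$. The same
computation with $n=1$ gives
$\|\Pi_j(f\circ T_\vp-f)\|_1\le C_f\|\psi\|_1\to0$. By density, both
convergences hold for all $f\in\cl$.

The second convergence and the description of $L^1(Y)$ as a quotient give
$\limsup\|\Pi_jf\|_1\le\|[f]\|_1$. The first gives
$\|[f]\|_1\le\liminf\|\Pi_jf\|_1$.
\end{proof}

For probability measures $\lambda,\lambda'$ on $G$, let
$\rho(\lambda,\lambda')$ be the infimum of the expectation of
$\min(1,|Z-Z'|)$ over all couplings $(Z,Z')$ of $\lambda$ and $\lambda'$. This
distance metrizes weak convergence, is bounded by the total variation norm, and
is not increased by convolution. For $f$ in $\cl$ or in $L^1(G)$, put
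$$\omega_f(\ep)=\sup\{\|\lambda*f-\lambda'*f\|_1:\
\rho(\lambda,\lambda')\le\ep\},$$
the convolution being in the variable $g$. By continuity of translations,
$\omega_f(\ep)\to0$ as $\ep\to0$. Replacing $f$ by $\Pi_jf$, or by its
convolution with a probability measure, does not increase $\omega_f$.

The following result is proved by an approximate intertwining of inductive
limits.

\begin{Prop}\label{model}
Let $(H_j)$ be adapted to $\vp$.

1) Let $(\nu_j)$ be probability measures on $G$ such that
$$\ep_j:=\sup_{m>j}\rho(\lambda_{j,m},\ \nu_{j+1}*\dots*\nu_m)\to0 .$$
Then the Mackey action of $\vp$ is isomorphic to the boundary of $(\nu_j)$.

2) After passing to a subsequence of $(H_j)$, this hypothesis holds with
$\nu_j=\lambda_{j-1,j}$.
\end{Prop}
\begin{proof}
1) Fix $j$ and $u\in L^1(G)$. Put $u_j=u$ and $u_m=\nu_{j+1}*\dots*\nu_m*u$ for
$m>j$. By (\ref{conv}),
$$\|\Pi_mI_iu_i-u_m\|_1\le\omega_u(\ep_i)\qquad(j\le i<m).$$
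Let $m\to\infty$. By Lemma~\ref{norm} and (\ref{iota}), for $i,i'\ge j$,
$$\|[I_iu_i-I_{i'}u_{i'}]\|_1\le\omega_u(\ep_i)+\omega_u(\ep_{i'}),\qquad
\bigl|\,\|[I_iu_i]\|_1-\|\iota_ju\|_1\bigr|\le\omega_u(\ep_i).$$
So the formula $\Theta(\iota_ju)=\lim_i[I_iu_i]$ defines a linear isometry on a
dense subspace of $L^1(B)$. It extends to an isometry
$\Theta:L^1(B)\to L^1(Y)$, which is equivariant and preserves integrals.

We also have $\|\Theta(\iota_ju)-[I_ju]\|_1\le\omega_u(\ep_j)$. Taking
$u=\Pi_jf$ with $f\in\cl$, we get
$$\|\Theta(\iota_j\Pi_jf)-[f]\|_1\le\omega_f(\ep_j)+\|[I_j\Pi_jf-f]\|_1\to0 .$$
Hence $\Theta$ is onto. An element of an $L^1$ space is non negative if and
only if its norm equals its integral, so $\Theta$ and $\Theta^{-1}$ are
positive. The adjoint of $\Theta$ is then a unital order isomorphism from
$L^\infty(Y)$ onto $L^\infty(B)$, hence an isomorphism of algebras. It is
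equivariant, and the two actions are isomorphic.

\smallskip
2) Fix $j$, and let $u$ be a probability density carried by the ball of radius
$\ep$ about $0$. With $f=I_ju$, (\ref{conv}) gives for $j<i<m$
\begin{align*}
\rho(\lambda_{j,m},\lambda_{j,i}*\lambda_{i,m})
&\le2\ep+\|\lambda_{j,m}*u-\lambda_{j,i}*\lambda_{i,m}*u\|_1\\
&=2\ep+\|\Pi_m(f-I_i\Pi_if)\|_1 .
\end{align*}
By Lemma~\ref{norm}, and since $\ep$ is arbitrary,
$$\lim_{i\to\infty}\ \limsup_{m\to\infty}\
\rho(\lambda_{j,m},\lambda_{j,i}*\lambda_{i,m})=0 .$$
We can therefore select indices one after the other so that, after relabelling,
$\rho(\lambda_{j,m},\lambda_{j,j+1}*\lambda_{j+1,m})\le2^{-j}$ for all
$m\ge j+2$. Iterating this inequality gives $\ep_j\le2^{1-j}$.
\end{proof}

\subsection{Realization of boundaries above the threshold}

\begin{Th}\label{main2}
Let $w$ be any weight for which (\ref{cond}) fails, and let $(\nu_j)$ be
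probability measures on $\R^d$. There is a continuous cocycle
$\vp:\T^D\to\R^d$ whose Mackey action is isomorphic to the boundary of
$(\nu_j)$ and which satisfies
$$\sum_k\frac{|\wh\vp(k)|}{w(|k|)}<\infty,\qquad
\sum_k\frac{|\wh\vp(k)|^2}{\|k\al\|^2}=\infty .$$
\end{Th}
\begin{proof}
There is a trigonometric polynomial $h_j:\T\to\R^d$, of variance at least $1$,
such that the law of $-h_j$ is at $\rho$-distance less than $2^{-j}$ from
$\nu_j$. To obtain it, take a bounded measurable function with approximately
the right law, give it a very large value on a set of very small measure, and
approximate it in $L^2$. Let $M_j\ge1$ be the degree of $h_j$.

Starting from $H_0=0$ and $N_0=1$, we choose inductively $k_j\in\Z^D$ and
$N_j$, and put
$$H_j(x)=H_{j-1}(x)+h_j(k_jx),\qquad
\psi^j(x)=h_j(k_jx+k_j\al)-h_j(k_jx).$$
We require the following:

\smallskip
a) $\sum_k|\wh{\psi^j}(k)|/w(|k|)\le2^{-j}/N_{j-1}$;

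b) $\rho(\lambda_{i,j},\lambda_{i,j-1}*\nu_j)<2^{-j}$ for $0\le i<j$;

c) $|k_j|$ is larger than the norm of every frequency of $H_{j-1}$;

d) $N_j>N_{j-1}$ and $\delta(N_j)\|\nabla H_j\|_1\le1/j$.

\smallskip
\noindent As $|k|\to\infty$, the law of $(x,kx)$ tends to the Lebesgue measure
of $\T^D\times\T$. So b) and c) hold as soon as $|k_j|$ is large. The sum in a)
is at most
$$\frac{2\pi\|k_j\al\|}{w(M_j|k_j|)}\sum_m|m|\,|\wh{h_j}(m)| .$$
Since (\ref{cond}) fails for $M=M_j$, this can be made arbitrarily small with
$|k_j|$ arbitrarily large. Once $k_j$ is fixed, d) holds for large $N_j$.

Let $\vp=\sum_j\psi^j$. By a), the series converges uniformly and
$\sum_k|\wh\vp(k)|/w(|k|)\le1$. By c), the $\psi^j$ have disjoint spectra. So
$\sum_k|\wh\vp(k)|^2/|e(k\al)-1|^2$ is the sum of the variances of the $h_j$,
which is infinite. For $n\le N_j$, a) gives
$$\|\vp_n-(H_j\circ T^n-H_j)\|_\infty\le N_j\sum_{i>j}\|\psi^i\|_\infty
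\le2^{-j}.$$
Together with d), this shows that $(H_j)$ is adapted to $\vp$. Iterating b), we
get $\rho(\lambda_{j,m},\nu_{j+1}*\dots*\nu_m)\le2^{-j}$ for $m>j$. We conclude
by Proposition~\ref{model}.
\end{proof}

\subsection{The case $D=1$, $\wh\vp(k)=o(1/|k|)$}

\begin{Th}\label{main3}
Let $T$ be any irrational rotation of the circle and $\vp:\T\to\R^d$ a cocycle
with $\wh\vp(k)=o(1/|k|)$. Then the Mackey action of $\vp$ is the boundary of a
time dependent random walk on $\R^d$.
\end{Th}
\begin{proof}
Let $H_j$ be the polynomial (\ref{defH}) with $q=q_j$, and let $N_j=q_j$. Given
$K>0$, write $\vp$ as the sum of a trigonometric polynomial and of a cocycle
with coefficients bounded by $K/|k|$. By Lemma~\ref{circle} and the bound
$\delta(q_j)\le2/q_j$, both quantities in (\ref{adapt}) have upper limit at
most $CK$. As $K$ is arbitrary, $(H_j)$ is adapted to $\vp$, and
Proposition~\ref{model} applies.
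\end{proof}

The proof gives the walk explicitly. Its steps are distributed as consecutive
blocks of the formal Fourier solution of $h-h\circ T=\vp$, cut at a
sufficiently sparse sequence of denominators.

\section{Application to classical families of cocycles}\label{appl}

\subsection{Equivalent forms of the threshold}

\begin{Th}\label{equiv}
For an ergodic rotation of $\T^D$ and an admissible weight $w$, the following
are equivalent:

(i) condition (\ref{cond}) holds;

(ii) for every $d$, every cocycle in $\cw$ with values in $\R^d$ is regular;

(iii) every real cocycle in $\cwo$ is ergodic or is a coboundary;

(iv) every measurable coboundary in $\cw$ has a transfer function in $L^2$.
\end{Th}
\begin{proof}
By Theorem~\ref{main1}, (i) implies the other assertions. Suppose that (i)
fails, and apply Theorem~\ref{main2} with $d=1$. The walk of
Remark~\ref{nontrans} gives a non regular cocycle in $\cwo$, so (ii) and (iii)
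fail. The walk $\nu_j=\delta_0$ has boundary $\R$. It gives a coboundary with
$\sum_k|\wh\vp(k)|^2/\|k\al\|^2=\infty$, so (iv) fails.
\end{proof}

\subsection{Bounded variation, $C^r$ and analytic cocycles}

\begin{Cor}\label{BV}
Let $D=1$.

1) If $\al$ is of bounded type, every cocycle $\vp:\T\to\R^d$ with
$\wh\vp(k)=O(1/|k|)$, in particular every cocycle of bounded variation, is
regular, and $\E(\vp)$ is cocompact in $V(\vp)^\perp$. If $\vp$ is absolutely
continuous, then $\E(\vp)=V(\vp)^\perp$.

2) If $\al$ is not of bounded type, the Mackey actions of absolutely continuous
cocycles are exactly the boundaries of time dependent random walks. Each of
them is obtained from a $C^1$ cocycle.
\end{Cor}
\begin{proof}
For $w(L)=1/L$, condition (\ref{cond}) says that $\al$ is of bounded type.
Functions of bounded variation belong to $\cw$, absolutely continuous functions
belong to $\cwo$, and $\sum|k||\wh\vp(k)|<\infty$ implies $\vp\in C^1$. Apply
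Theorems~\ref{main1}, \ref{main2} and~\ref{main3}.
\end{proof}

\noindent{\it Example.} Let $\al$ be of bounded type and
$\vp=1_{[0,\beta)}-1_{[0,\beta)}(\cdot+\gamma)$. Conze and Marco \cite{CoMa13}
note that $\vp$ is an $L^2$ coboundary exactly when
$$\sum_k\frac{\|k\beta\|^2\,\|k\gamma\|^2}{k^2\,\|k\al\|^2}<\infty .$$
By Corollary~\ref{BV}, whenever this series diverges, $\E(\vp)$ is a non zero
subgroup of $\Z$.

\begin{Cor}
Let $D\ge1$ and let $r>0$ be real. All $C^r$ cocycles over $T$ are regular if
and only if $\inf_{k\ne0}|k|^r\|k\al\|>0$. If the infimum is $0$, every
boundary is the Mackey action of a $C^r$ cocycle.
\end{Cor}
\begin{proof}
Take $w(L)=L^{-r}$. The $C^r$ functions belong to $\cw$, and
$\sum|k|^r|\wh\vp(k)|<\infty$ implies $\vp\in C^r$.
\end{proof}

\begin{Cor}\label{analytic}
Let $D\ge1$ and
$\tau(\al)=\limsup_{|k|\to\infty}|k|^{-1}\log(1/\|k\al\|)$.

1) If $\tau(\al)<\infty$, every analytic cocycle $\vp:\T^D\to\R^d$ is regular
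and $\E(\vp)=V(\vp)^\perp$. In particular, $T_\vp$ is ergodic if and only if
$V(\vp)=\{0\}$.

2) If $\tau(\al)=\infty$, every boundary is the Mackey action of an analytic
cocycle. For $D=1$ no other action occurs.
\end{Cor}
\begin{proof}
The analytic cocycles form the union of the classes $\cwo$ for the rapid
weights $w(L)=e^{-aL}$, $a>0$. For each $a$, condition (\ref{cond}) is
equivalent to $\tau(\al)<\infty$. Apply Theorems~\ref{main1}, \ref{main2}
and~\ref{main3}.
\end{proof}

\subsection{Multiple ergodicity}

We return to the type of cocycle considered in \cite{LeMeNa03} and
\cite{CoPi12}, with a general function in place of $\{x\}-\frac12$. For a real
cocycle $\vp$ and $\beta_0=0$, $\beta_1,\dots,\beta_d\in\T^D$, put
$$\Psi(x)=(\vp(x+\beta_0),\vp(x+\beta_1),\dots,\vp(x+\beta_d)).$$

\begin{Cor}
Let $w$ be admissible and satisfy (\ref{cond}). If $\vp\in\cw$, then $\Psi$ is
regular for all $\beta_1,\dots,\beta_d$. If $\vp\in\cwo$, then $\Psi$ is
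ergodic if and only if
\begin{equation}\label{mult}
\sum_k\frac{|\wh\vp(k)|^2}{\|k\al\|^2}\,
\Bigl|\sum_{j=0}^ds_j\,e(k\beta_j)\Bigr|^2=\infty
\qquad\text{for every }s\in\R^{d+1}\setminus\{0\}.
\end{equation}
This holds for almost every $(\beta_1,\dots,\beta_d)$, unless $\vp$ is a
coboundary.
\end{Cor}
\begin{proof}
We have $K_w(\Psi)=\sqrt{d+1}\,K_w(\vp)$, and (\ref{mult}) says that
$V(\Psi)=\{0\}$. So the first two assertions follow from Theorem~\ref{main1}.

Suppose that $\vp$ is not a coboundary, and put
$a_k=\min(1,|\wh\vp(k)|^2/\|k\al\|^2)$. Then $A_L=\sum_{|k|\le L}a_k$ tends to
infinity. For $i\ne j$, the function
$A_L^{-1}\sum_{|k|\le L}a_k\,e(k(\beta_i-\beta_j))$ of the parameters has $L^2$
norm at most $A_L^{-1/2}$. Along a subsequence, all these functions tend to $0$
almost everywhere. At a point of convergence,
$$\frac1{A_L}\sum_{|k|\le L}a_k\Bigl|\sum_js_j\,e(k\beta_j)\Bigr|^2\to|s|^2$$
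along this subsequence for every $s$, which implies (\ref{mult}).
\end{proof}

\noindent{\bf Questions.} We leave three points open. When $K_w(\vp)>0$,
Theorem~\ref{main1} gives the span of $\E(\vp)$, but not its discrete part. For
$D\ge2$, we do not know whether admissibility can be dropped from that theorem.
Finally, over a circle rotation of unbounded type, can a cocycle of bounded
variation have a Mackey action which is not a boundary?

\end{document}
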